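\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{res}[thm]{Result}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Zn}{\mathbb{Z}_n}

\begin{document}

\title{Universal Cycles for Set Partitions:\\ Existence and Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word of length $n$ encodes the partition of $[n]$ whose blocks are the
positions of equal symbols. A cyclic word is a {\it universal cycle}
({\it Ucycle}) for a family of partitions if its windows of length $n$ list
the family without repetition. We prove that, for $2\le k\le n-2$, the
partitions with $k$ blocks have a Ucycle on $k$ symbols if and only if
$(n-1)S(n-2,k-2)$ is even, where $S$ is the Stirling number of the second
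kind. This settles a problem of Higgins, Kelley, Sieben and Godbole. We also
show that the family of all partitions has a Ucycle on $n$ symbols for every
$n\ge4$, and we count its Ucycles asymptotically.
\end{abstract}

\section{Introduction}

The {\it pattern} of a word $x_1\dots x_n$ is the partition of
$[n]=\{1,\dots,n\}$ in which $i$ and $j$ share a block exactly when $x_i=x_j$.
A {\it Ucycle} for a family $\cP$ of partitions of $[n]$ is a cyclic word of
length $|\cP|$ in which every member of $\cP$ is the pattern of $n$
consecutive symbols. We write $\cP(n)$ for the family of all $B_n$ partitions,
and $\cP(n,k)$ for the $S(n,k)$ partitions with $k$ blocks. For example,
$aaaabcdbdbbccbc$ is a Ucycle for $\cP(4)$.

Chung, Diaconis and Graham \cite{CDG} studied Ucycles for permutations,
subsets and partitions. Their conjectures on the first two were proved by
Johnson \cite{Joh} and by Glock, Joos, K\"uhn and Osthus \cite{GJKO}. For
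partitions they showed that $\cP(n)$ has a Ucycle on some alphabet when
$n\ge4$, and asked how many there are on $N\ge n$ symbols (see also the
account in \cite{HKSG}).

The family $\cP(n,k)$ needs at least $k$ symbols, and with exactly $k$ the
problem is rigid. Hurlbert \cite{HurT} and Casteels and Stevens \cite{CS}
decided one end of the range.

\begin{res}\label{Top}\cite{CS,HurT}
For $n\ge3$, $\cP(n,n-1)$ has a Ucycle on $n-1$ symbols if and only if $n$ is
odd.
\end{res}

Higgins, Kelley, Sieben and Godbole decided the other end, and found an
obstruction in between.

\begin{res}\label{Bottom}\cite{HKSG}
For $n\ge3$, $\cP(n,2)$ has a Ucycle on two symbols. If $3\le k\le n-2$, $n$
is even and $S(n-2,k-2)$ is odd, then $\cP(n,k)$ has no Ucycle on $k$ symbols.
\end{res}

They also gave cycles containing almost all of $\cP(n,k)$ for fixed $k$, and a
Ucycle for $\cP(5,3)$. As far as we know, this was the only pair with
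$3\le k\le n-2$ for which a Ucycle had been found. They asked which pairs
admit one, suggesting that the parity of $n$ might decide. We show that their
obstruction is the only one.

\begin{thm}\label{Main}
Let $2\le k\le n-2$. Then $\cP(n,k)$ has a Ucycle on $k$ symbols if and only
if $(n-1)S(n-2,k-2)$ is even.
\end{thm}

With Result \ref{Top}, this decides every pair $2\le k<n$. Two further
questions in \cite{HKSG} concern a range of block numbers and a larger
alphabet. Either relaxation removes the obstruction.

\begin{thm}\label{Relax}
Let $n\ge9$ and $3\le k\le n-2$. Then $\cP(n,k)$ has a Ucycle on at most $k+1$
symbols, and for $1\le s<k$ the family $\cP(n,s)\cup\dots\cup\cP(n,k)$ has a
Ucycle on $k$ symbols.
\end{thm}

To state the count, consider the following Markov chain on the sets
$A\subseteq[n-1]$ that contain $n-1$. Delete one element of $A$ or none, each
option having probability $1/(|A|+1)$. Then add $n$, subtract $1$ from every
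element, and discard $0$ if it is present. Let $J_n$ be the transition matrix,
and let $\Delta_n$ be the product of the nonzero eigenvalues of $I-J_n$.

\begin{thm}\label{Count}
Let $U(n,N)$ be the number of Ucycles for $\cP(n)$ over the alphabet $[N]$, up
to rotation. For $n\ge4$, $U(n,N)>0$ if and only if $N\ge n$. As $n\to\infty$,
uniformly in $N\ge n$,
$$U(n,N)=\left(1+O\big(Ne^{-3^n}\big)\right)\frac{\Delta_n}{B_n}
\prod_{j=1}^{n-1}\big((j+1)!\,(N-j)\big)^{S(n-1,j)},$$
and $n^{-2^n}\le\Delta_n/B_n\le1$.
\end{thm}

For Theorem \ref{Main} we place all partitions that have a rotational symmetry
on one closed trail, which returns with its symbols permuted. A small reserve
of partitions can undo any even permutation, and the remaining partitions can
be inserted without moving the symbols.

\section{General Technique}

The {\it transition graph} of $\cP$ has one edge for each member of $\cP$. The
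edge with the pattern of $x_1\dots x_n$ runs from the pattern of
$x_1\dots x_{n-1}$ to the pattern of $x_2\dots x_n$. A {\it lift} of a walk is
a word whose successive windows of length $n$ have the edges of the walk as
patterns. A lift is {\it closed} if its first $n-1$ symbols equal its last
$n-1$. Thus a Ucycle is a closed lift of an Euler tour.

Fix $2\le k<n$. A walk in the transition graph of $\cP(n,k)$ has exactly one
lift over $[k]$ for each choice of a word for its first vertex. Suppose the
walk begins and ends at a vertex $V$ with $k$ blocks. Its {\it twist} is the
permutation $g$ of the blocks of $V$ such that the symbol that starts on block
$x$ ends on block $g(x)$. This is a form of the permutation product of
\cite{HKSG}. Twists multiply under concatenation, and the lift is closed
exactly when the twist is trivial. Permutations are multiplied from left to
right throughout.

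We need the obstruction of Result \ref{Bottom} in an additive form. For
$e\in\cP(n,k)$, let $A$ be the block containing $1$. Let $\iota(e)$ count the
blocks $B\ne A$ that contain the second smallest element of $A\cup B$.

\begin{lem}\label{Sign}
The twist of a closed walk has sign $(-1)^{\sum\iota(e)}$, the sum being over
its edges. Moreover,
$$\sum_{e\in\cP(n,k)}\iota(e)\equiv(n-1)S(n-2,k-2)\pmod2.$$
\end{lem}

\begin{proof}
At each vertex of a lift, list the $k$ symbols in order of first occurrence,
putting a missing symbol last. Along an edge $e$, the first symbol of the list
moves past exactly $\iota(e)$ others, whose order is unchanged. This gives the
sign. Now count the pairs $(e,B)$ according to the set $D=A\cup B$. Each
$D\ni1$ with $|D|\ge2$ contributes $2^{|D|-2}S(n-|D|,k-2)$, and only the $n-1$
sets of size two matter modulo $2$.
\end{proof}

Call the elements of $\Zn=\{0,\dots,n-1\}$ {\it cells}. A {\it coloring} is a
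surjection $c:\Zn\to[k]$, and its {\it blocks} are its fibers. The {\it class}
of $c$ consists of the patterns of the words $c(i+1)\dots c(i+n)$, $i\in\Zn$.
Two colorings have the same class exactly when a rotation carries the blocks
of one to the blocks of the other, so the classes partition $\cP(n,k)$. A
class is {\it good} if it has $n$ members, that is, if no nontrivial rotation
preserves its set of blocks. Otherwise it is {\it bad}.

Let $V(c,i)$ be the pattern of $c(i+1)\dots c(i+n-1)$, which omits cell $i$.
The pattern of $c(i+1)\dots c(i+n)$ is an edge from $V(c,i)$ to $V(c,i+1)$, so
each class is a closed trail. A good class is lifted by appending
$c(i),c(i+1),\dots,c(i+n-1)$. We call this a {\it sweep}. It ends with the
word with which it began.

Two classes are {\it adjacent} if they have colorings $c,c'$ that differ in
exactly one cell $i$. They then share the vertex $V(c,i)=V(c',i)$, which has
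$k$ blocks. A family of classes is {\it connected} if it is connected under
adjacency, and in that case its edges have an Euler tour. Joining good classes
in this manner is the method used for subsets in \cite{Hur,CHHM}, where bad
classes are either absent or discarded. Here we must keep them.

\begin{lem}\label{Insert}
The family of all classes is connected. Suppose a trail has a closed lift, and
its edges with $k$ blocks form a nonempty union of classes that includes every
bad class. Then the rest of $\cP(n,k)$ can be added to the trail so that it
still has a closed lift on the same alphabet.
\end{lem}

\begin{proof}
By recoloring one cell at a time we can make all blocks but one singletons. A
cell of the large block can then exchange symbols with a singleton in two
steps, and these exchanges generate all rearrangements. This proves the first
claim. If some class is missing from the trail, then some missing class is
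adjacent to one that is present. It is good, so we may insert its sweep at the
shared vertex. Repeat until no class is missing.
\end{proof}

If $n$ is prime, a partition of $\Zn$ with a rotational symmetry has $1$ or
$n$ blocks. Every class is then good, and Lemma \ref{Insert} extends a single
sweep to a Ucycle.

\section{Main Results}

To handle bad classes we set aside a structure that can correct any even
twist, in the spirit of the absorbing method \cite{RRS}. We begin with the
group theory it requires.

\subsection{Factoring Even Permutations}

Let $X$ be a finite set with a distinguished element $*$. For $x\ne*$ let
$t_x$ be the transposition $(*\ x)$, and let $t_*$ be the identity. The
{\it product} of a word $x_1\dots x_m$ over $X$ is $t_{x_1}\cdots t_{x_m}$. The
word is {\it balanced} if each letter that occurs in it occurs exactly twice,
once in an odd position and once in an even position.

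\begin{lem}\label{Words}
Every even permutation $g$ of $X$ is the product of a balanced word. Let $p$
be the length of the cycle of $g$ through $*$. The word can be chosen to begin
with a given letter $a$ if
\begin{itemize}
\item[(A)] $a$ and $*$ lie in different cycles of $g$, or
\item[(B)] $p\ge|X|-2$ and $a=g^{2j}(*)$ with $0\le2j<p$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $|X|$. The first assertion follows from the second: use
(A) if $g$ has more than one cycle, and (B) with $j=0$ otherwise.

We first describe an extension step. Let $a,y,*$ be distinct, and let $bW$ be
a balanced word over $X\setminus\{a,y\}$ with first letter $b$ and product
$g'$. Then $aybayW$ is balanced, and its product is $(t_at_yt_b)^2g'$. If
$b\ne*$, then $(t_at_yt_b)^2=(*\ y)(a\ b)$, so the product arises from the
cycles of $g'$ by inserting $y$ after $*$ and $a$ after $b$. If $b=*$, then
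$(t_at_y)^2=(*\ y\ a)$, so it arises by inserting $y,a$ after $*$.

Assume (A). If $g$ fixes $a$, take $aaW$, where $W$ is a balanced word for $g$
over $X\setminus\{a\}$. If $g$ fixes $*$, take $aWa$, where $W$ is a balanced
word for $t_agt_a$ over $X\setminus\{a\}$. Otherwise put $y=g(*)$ and
$b=g^{-1}(a)$. Deleting $y$ and $a$ from their cycles leaves an even
permutation $g'$ for which $b$ satisfies (A). Apply induction and the
extension step.

Assume (B) with $j\ge1$. Put $y=g(*)$, and put $b=*$ if $j=1$ and
$b=g^{-1}(a)$ otherwise. After $y$ and $a$ are deleted, $b$ satisfies (B) with
$j-1$ in place of $j$. We finish as before.

Finally assume (B) with $j=0$. If $p$ is odd, then $g$, being even, fixes the
at most two points outside the cycle through $*$. So $g$ is the square of a
cycle $(*\ x_1\ \dots\ x_{p-1})$, and the word $*x_1\dots x_{p-1}$ written
twice will do. If $p$ is even, the other points form a transposition
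$(b\ c)$. With $y=g^{-1}(*)$, the permutation $g\cdot(*\ y)(b\ c)$ is a
$(p-1)$-cycle through $*$ that fixes $y$, $b$ and $c$. Take the word just
described for it and append $bycbyc$, whose product is $(*\ y)(b\ c)$.
\end{proof}

\subsection{Building an Absorber}

Let $k\ge3$ and $r=n-k\ge2$. Fix a set $Z$ of $r$ cells, and let $F$ be the
set of the other $k$ cells. We write $[A]$ or $[A,B]$ for the class of a
coloring that has the listed blocks and otherwise only singletons. For
$i\in F$, let $V_i=V(c,i)$, where $c$ has the block $Z\cup\{i\}$ and otherwise
only singletons. The $k$ blocks of $V_i$ are $Z$ and the cells of
$F\setminus\{i\}$.

Given distinct $u,v\in F$ and an ordering $z_1,\dots,z_r$ of $Z$, let
$\Theta(u,v)$ be the following list of classes:
\begin{gather*}
[Z,\{u,v\}];\qquad [Z,\{u,l\}]\ \text{ and }\ [Z,\{l,v\}]\quad
(l\in F\setminus\{u,v\});\\
Q_j=[\{u,z_{j+1},\dots,z_r\},\{v,z_1,\dots,z_j\}]\quad(0\le j\le r).
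\end{gather*}
The list is unchanged if we exchange $u$ and $v$ and reverse the ordering of
$Z$.

\begin{lem}\label{Theta}
Suppose the classes in $\Theta(u,v)$ are good and distinct. Let
$w\in F\setminus\{u,v\}$, and let $g$ be an even permutation of the blocks of
$V_w$. Suppose that either $u$ and $v$ lie in different cycles of $g$, or they
lie in a cycle of length at least $k-2$ and one of the two arcs between them
has even length. Then some closed trail at $V_w$, made up of whole classes
from $\Theta(u,v)$, has twist $g$.
\end{lem}

\begin{proof}
Let $c_1,\dots,c_m$ be colorings in distinct good classes. Let
$i_0,\dots,i_m$ be cells, consecutive ones distinct, such that $c_h$ and
$c_{h+1}$ agree outside $i_h$. Following the class of each $c_h$ from
$V(c_h,i_{h-1})$ to $V(c_h,i_h)$ gives a trail, and the colorings give a lift
of it. The complementary parts of the classes, taken in reverse order, give a
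return trail that restores the original word. Together the two trails use each
edge of these classes once. We call such a pair a {\it link}.

Put $X=\{*,Z\}\cup(F\setminus\{u,v\})$. Identify $X$ with the blocks of $V_u$
by calling $v$ the block $*$, and with the blocks of $V_v$ by calling $u$ the
block $*$. For each $x\in X$ there is a link from $V_u$ to $V_v$.
\begin{itemize}
\item For $x=*$, give $u$ the symbol of $v$. This uses $[Z,\{u,v\}]$ and the
cells $u,v$.
\item For $x=l$, give $u$ the symbol of $l$, and then give $l$ the symbol of
$v$. This uses $[Z,\{u,l\}]$, $[Z,\{l,v\}]$ and the cells $u,l,v$.
\item For $x=Z$, give $u$ the symbol of $Z$, and then give $z_1,\dots,z_r$ in
turn the symbol of $v$. This uses $Q_0,\dots,Q_r$ and the cells
$u,z_1,\dots,z_r,v$.
\end{itemize}
In either direction, link $x$ moves the symbols by $t_x$. Read a balanced word
as a route, taking links forward at odd positions and backward at even
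positions. The result is a closed trail at $V_u$, made up of whole classes,
whose twist is the product of the word.

If the word begins with $w$, the trail passes through $V_w$ in the middle of
its first link. Up to that point, the only change is that the symbol of $w$
has moved to $u$. Identify $X$ with the blocks of $V_w$ by calling $v$ the
block $*$ and $u$ the block $w$. The same trail, started at $V_w$, then has
the same twist. After exchanging the names $u$ and $v$ if necessary, our
hypothesis is (A) or (B) of Lemma \ref{Words} with $a=w$.
\end{proof}

\subsection{Connecting the Bad Classes}

The pair $u,v$ can be chosen only after the twist is known. We therefore
reserve $\Theta(u,v)$ for several pairs and connect the bad classes without
using any of them. When $0\in Z$ and $w\in F$, write
$$O=[Z\cup\{w\}],\qquad
Y_y=[(Z\cup\{w\})\setminus\{0\},\{0,y\}]\quad(y\in F\setminus\{w\}).$$
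Each $Y_y$ arises from $O$ by recoloring cell $0$.

\begin{lem}\label{Place}
Let $3\le k\le n-2$, with $n\ge9$ or $(n,k)=(8,5)$. We can choose $Z$, a cell
$w\in F$, a graph $H$, and an ordering of $Z$ for each edge of $H$, so that
$0\in Z$, $\{n-2,n-1\}\subseteq F$, $w<n-2$, and the following hold.
\begin{itemize}
\item[(i)] $H$ is connected. Either its vertex set is $F\setminus\{w\}$, or it
omits one more cell of $F$ and contains a triangle.
\item[(ii)] For each edge $uv$ of $H$, the classes in $\Theta(u,v)$ are good
and distinct. Call all these classes {\rm reserved}.
\item[(iii)] The class $O$, and a class $Y=Y_y$ with $y\ne n-2$, are good and
unreserved.
\item[(iv)] Some connected family $\cR$ of unreserved classes contains
$Y_{n-2}$ and every bad class, but contains neither $O$ nor $Y$.
\end{itemize}
\end{lem}

\begin{proof}
Call a block {\it large} if it is not a singleton. A {\it run} is a set of
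cyclically consecutive cells.

\medskip\noindent{\it Case 1: $r\ge3$.}
Take $Z=\{0,\dots,r-2\}\cup\{r\}$ and $w=r-1$. Let $H$ be the star on
$F\setminus\{w\}$ with center $v=r+1$, so that (i) holds. Use one ordering of
$Z$ for all edges, with $z_1=0$ and $z_r=1$. We claim that
\begin{equation}\label{Rigid}
|(Z+d)\setminus Z|\ge2\qquad\text{for all }d\ne0.
\end{equation}
We may assume $1\le d\le n/2$. If $k=3$, the claim holds because the
differences $\pm1,\pm2,\pm3$ of $F$ are distinct. Let $k\ge4$. For $d=1,2$ the
set contains $r-1$ and $r+d$. For $d\ge3$, translation by $d$ moves at least
three cells of the run $\{0,\dots,r\}$ outside that run, and at least two of
them belong to $Z$. This proves (\ref{Rigid}).

By (\ref{Rigid}), the classes $[Z\cup\{i\}]$ and $[Z,\{i,j\}]$ with $i,j\in F$
are good and distinct, and no block of a $Q_j$ is a translate of $Z$. For
$0<j<r$, the two large blocks of $Q_j$ have union $Z\cup\{u,v\}$. This is a
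proper subset of $\Zn$ with $r+2$ cells that contains a run of $r-1$ cells. A
rotational symmetry of order $m\ge2$ would require $m\mid r+2$ and
$m(r-1)\le r+2$, so $r=4$ and $m=2$. Then $n\ge10$ and the set is
$\{0,1,2\}+\{0,n/2\}$, which misses $4\in Z$. Hence the union has no symmetry,
and these $Q_j$ are good and distinct. This proves (ii), and shows that $O$ is
good and unreserved.

The largest block of $Y_y$ is the run $\{1,\dots,r\}$, so the classes $Y_y$
are good and distinct. Every block of size $r$ listed in a reserved
$\Theta(u,v)$ contains $r$, omits $r-1$, and omits one of $r+1,r+2$. Such a
block is not a run, so every $Y_y$ is unreserved. Taking $Y=Y_{n-1}$ gives
(iii).

Let $\cR$ consist of the bad classes and all unreserved classes, other than
$Y$, that have at least two large blocks. It contains the family $\cC$ of all
classes with at least three large blocks. We show first that $\cC$ is
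connected. By moving surplus cells into one large block we reach the block
sizes $r-1,2,2,1,\dots,1$ without leaving $\cC$. If $r\ge4$, a cell of the
largest block can exchange symbols with any other cell in two steps within
$\cC$. If $r=3$, there are singletons, and one recoloring turns the blocks
$\{x,x'\},\{y\}$ into $\{y,x'\},\{x\}$. In both cases the exchanges generate
all rearrangements.

A class with exactly two large blocks has a singleton and a block of size at
least $3$, so it is adjacent to $\cC$. It remains to treat a bad class $[B]$.
Fix $y\notin B$ and consider its neighbors $[B\setminus\{x\},\{x,y\}]$ for
$x\in B$. Since $B$ has a symmetry, it contains neither a translate of $Z$ nor
a run of $r$ cells. So no such neighbor is $Y$ or has the form $[Z,\{i,j\}]$.
If one is reserved, it is a rotation of $Q_1$ or $Q_{r-1}$ for some $u$. The
cell $y$ must be the image of $z_1$ or $z_r$, respectively, for otherwise $B$
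would contain a translate of $Z$. This determines the rotation. It then
determines $x$, since the pair of $Q_1$ and the block of size $r$ of $Q_{r-1}$
do not depend on $u$. So at most two of the $r+1$ choices of $x$ give a
reserved class, and any other choice joins $[B]$ to $\cC$ within $\cR$. This
proves (iv).

\medskip\noindent{\it Case 2: $r=2$, so $n\ge9$.}
Take $Z=\{0,1\}$ and $w=\lfloor n/2\rfloor+1$. Let $M$ be the set of $u\in F$
with $2u\in\{n,n+1,n+2\}$. It consists of $w$ and, for even $n$, the cell
$n/2$. Let $H$ have vertex set $F\setminus M$, with $u$ and $v$ adjacent
unless $u+v\in\{n,n+1,n+2\}$. The cells below $M$ form a clique of size at
least $3$, the cells above $M$ form a clique, and $2$ is adjacent to $w+1$.
This proves (i). For an edge with $u<v$, order $Z$ so that
$Q_1=[\{0,u\},\{1,v\}]$. These two pairs cross, and neither is a run.

A nontrivial rotation taking the blocks of $[Z,\{i,j\}]$ to those of
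$[Z,\{i',j'\}]$, where $i<j$ and $i'<j'$, exists only if $j=i+1$, $j'=i'+1$
and $i+i'=n$. Within $\Theta(u,v)$ this would give
$i,i'\in\{u-1,u,v-1,v\}$, which the definitions of $M$ and $H$ exclude. The
class $Q_1$ is not of this form. It is good because a symmetric set of four
cells is invariant under the half-turn, whereas $u,v\notin M$. The classes
$[\{0,1,i\}]$ are good, and they are distinct except that $i=2$ and $i=n-1$
give the same class. These two cells are not adjacent in $H$. This proves
(ii), and shows that $O$ is good and unreserved.

Take $Y=Y_3=[\{0,3\},\{1,w\}]$. The only consecutive cells among $0,1,3,w$ are
$0$ and $1$, and $w$ is not a vertex of $H$. So $Y$ is good and unreserved,
proving (iii).

Let $\cC$ be the family of classes with two noncrossing pairs, neither of them
a run. Its members are unreserved, and they include $Y_{n-2}$. A member is
described by the four cyclic gaps between the cells of its pairs. The two gaps
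spanned by the pairs are at least $2$, and the other two are at least $1$. One
recoloring replaces an end of a pair by a neighboring singleton, which
transfers a unit between neighboring gaps. Hence $\cC$ is connected.

Now let $T$ be a triple that is not a run. Its largest gap is at least $3$,
and one of its other gaps is at least $2$. Keep the ends of the latter as a
pair. Pair the third cell with the singleton in the largest gap that is
farthest from it along that gap. This shows that $[T]$ is adjacent to $\cC$.

A bad class is either an equally spaced triple, or has two pairs whose union
is invariant under the half-turn. In the second case one recoloring yields
$[T]$, where $T$ consists of any three of the four cells. Such a $T$ contains
two opposite cells, so it is not a run and $[T]$ is unreserved. We can choose
$T$ with $[T]\ne O$: the class $O$ arises only if the four cells are a
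rotation of $\{0,1,n/2,w\}$, and then we take $\{0,1,n/2\}$. Let $\cR$ consist
of $\cC$, the bad classes and these triples. This proves (iv).
\end{proof}

\begin{cor}\label{Absorb}
In the setting of Lemma \ref{Place}, every even permutation $g$ of the blocks
of $V_w$ is the twist of a closed trail at $V_w$ made up of whole reserved
classes.
\end{cor}

\begin{proof}
We find an edge $uv$ of $H$ to which Lemma \ref{Theta} applies. If the
vertices of $H$ meet two cycles of $g$, then some edge joins different cycles.
Otherwise they lie in one cycle, of length at least $k-2$. If this length is
odd, any edge will do. If it is even, then $g$ has a second even cycle, so $H$
omits two blocks of $V_w$ and contains a triangle. The triangle cuts the cycle
into three arcs, and at least one of them has even length.
\end{proof}

\subsection{Proofs of Theorems \ref{Main} and \ref{Relax}}

\begin{proof}[Proof of Theorem \ref{Main}]
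Necessity follows from Lemma \ref{Sign}. Suppose $(n-1)S(n-2,k-2)$ is even.
The case $k=2$ is in Result \ref{Bottom}, and prime $n$ was treated after
Lemma \ref{Insert}. The pairs $(6,3)$, $(6,4)$, $(8,3)$, $(8,4)$, $(8,6)$ do
not arise, since $S(n-2,k-2)$ equals $1,7,1,31,65$ for them. So Lemma
\ref{Place} applies.

The family $\cR\cup\{O\}$ is connected and passes through $V_w$. Let $h$ be
the twist at $V_w$ of an Euler tour of its edges. Every class outside this
family is good and so has trivial twist. By Lemma \ref{Sign}, the sum of
$\iota$ over such a class is even. The sum over all of $\cP(n,k)$ is even as
well, and therefore $h$ is even. Append the trail with twist $h^{-1}$ given by
Corollary \ref{Absorb}. The combined trail has a closed lift, consists of
whole classes, and includes every bad class. Lemma \ref{Insert} extends it to
a Ucycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Relax}]
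In each case we find a closed trail at $V_w$ with two lifts, both beginning
and ending on the symbols $[k]$. The lifts begin with the same word, and their
final words differ by a transposition of symbols. One of them therefore
permutes the symbols evenly, and Corollary \ref{Absorb} and Lemma \ref{Insert}
finish the proof as above.

For $\cP(n,k)$ on $k+1$ symbols, let $c$ be a coloring with large block
$Z\cup\{w\}$. Follow $O$ from $V(c,w)$ to $V(c,0)$, sweep $Y$, take an Euler
tour of $\cR$, and complete $O$. This is possible because $Y_{n-2}\in\cR$
passes through $V(c,0)$. Lift the trail over $[k]$, starting from $c$, and put
$a=c(n-2)$ and $b=c(n-1)$. Along $O$ the lift passes a vertex missing $a$ and
then a vertex missing $b$. During the sweep it passes another vertex missing
$a$. After the first of these vertices replace $a$ by $k+1$, after the second
replace $b$ by $a$, and after the third replace $k+1$ by $b$. No window
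changes its pattern, and in the final word $a$ and $b$ are exchanged.

For the second statement, take the edges of $\cR\cup\{O\}$ together with
$\cP(n,j)$ for $s\le j<k$. Each $\cP(n,j)$ is a connected union of closed
trails, by Lemma \ref{Insert} or trivially if $j=1$. The families $\cP(n,j)$
and $\cP(n,j+1)$ both pass through every vertex with $j$ blocks, and $O$
passes through a vertex with $k-1$ blocks. So these edges have an Euler tour,
which we lift over $[k]$. The tour visits a vertex with $k-2$ blocks.
Exchanging the two missing symbols from there on gives the second lift.
\end{proof}

\subsection{Proof of Theorem \ref{Count}}

In the transition graph of $\cP(n)$, a vertex $V$ with $j$ blocks has indegree
and outdegree $d(V)=j+1$.

\medskip\noindent{\it Existence.}
The partition into singletons requires $N\ge n$. For the converse we prescribe
part of the Euler tour, as is done in \cite{CDG}. Let $K$ be the walk given by
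the word
$$y_1\dots y_{n-1}\ a^n\ b_1\dots b_{n-1}.$$
Here the $b_i$ are distinct, the $y_i$ are distinct except that $y_1=y_3$, and
none of them is $a$. For $n\ge4$ the edges of $K$ are distinct, and they
include all edges at the one-block vertex. In each of them, $n$ is a singleton
or shares a block with $n-1$.

From any other vertex, with last symbol $y$ and another symbol $x$, append
$xyxy\dots$. This walk avoids $K$ and reaches the alternating vertex. So the
edges outside $K$ form a connected graph, and $K$ extends to an Euler tour.

Lift this tour starting with $a^nb_1\dots b_{n-1}$. All later edges have at
most $n-1$ blocks, so we can continue on the symbols $b_i$ until we arrive at
the beginning of $K$. Appending $a^{n-1}$ then completes the tour and closes
the lift, on $n$ symbols.

\medskip\noindent{\it Counting Euler tours.}
A {\it transition system} is a choice, at every vertex, of a bijection from
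the entering edges to the leaving edges. There are $D=\prod_Vd(V)!$ of them,
and Euler tours correspond to those that form a single circuit. Let $P$ be the
transition matrix of the simple random walk. Let $\tau$ be the number of
spanning trees directed toward a given root, which does not depend on the
root. By the BEST theorem \cite{AB}, there are $E=\tau\prod_V(d(V)-1)!$ Euler
tours. By the matrix-tree theorem, the product of the nonzero eigenvalues of
$I-P$ is $\tau B_n/\prod_Vd(V)=B_nE/D$.

Sending a vertex to the set of its block maxima maps the walk $P$ onto the
chain $J_n$. (This is a form of the correspondence between set partitions and
add-drop juggling \cite{War,ABCN}.) Label each step by the deleted element, if
there is one. A labeled closed walk of $J_n$ at $A$ then acts on the vertices
above $A$. Any $n-1$ consecutive labels determine the final vertex, so a power
of this map is constant and the map has exactly one fixed point. Hence $P^m$
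and $J_n^m$ have the same trace for all $m\ge1$. So $P$ and $J_n$ have the
same nonzero eigenvalues, and $E/D=\Delta_n/B_n$.

The chain $J_n$ is irreducible, has $2^{n-2}$ states, and has all positive
entries at least $1/n$. A single tree in the matrix-tree theorem gives
$\Delta_n\ge n^{-2^{n-2}}$. Since $B_n\le n^n$,
\begin{equation}\label{Tours}
n^{-2^n}\le E/D=\Delta_n/B_n\le1.
\end{equation}

\medskip\noindent{\it Counting lifts.}
Start each Euler tour $T$ with the one-block edge. A lift has $N$ choices for
its first symbol. It has $N-j$ choices whenever a new block is created after a
vertex with $j$ blocks, and this happens once at each vertex. So $T$ has
$N\Lambda$ lifts, where $\Lambda=\prod_j(N-j)^{S(n-1,j)}$. Let $p_T$ be the
probability that a uniformly random lift is closed. Then
$U(n,N)=N\Lambda\sum_Tp_T$. The main term of the theorem is $\Lambda E$, so it
remains to show that the average of $p_T$ is $1/N+O(e^{-3^n})$.

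Put $q=32$ and assume $n\ge4q$. Consider the words of length $2n-1$ whose
first $n$ symbols lie in $[q]$ and whose others lie in $[2q]\setminus[q]$. The
walk given by such a word is a {\it renewal} if its $n$ edges are distinct.

In a random lift of $T$, record the block of the current vertex that carries
the initial symbol, or record that this symbol is absent. The records form a
time-inhomogeneous Markov chain. If each block has probability $1/N$ at one
step, the same holds at the next, since a new block receives
$\frac{N-j}{N}\cdot\frac1{N-j}$. At the end of a renewal there are at most $q$
blocks. Each was created during the renewal, with at least $N-2q$ symbols to
choose from. So, from any state, a renewal ends in the state ``absent'' with
probability at least $1-q/(N-2q)\ge1/2$. It therefore at least halves the
total variation distance between any two distributions, and no step increases
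this distance. Thus
\begin{equation}\label{Mix}
|p_T-1/N|\le2^{-m}\quad\text{if $T$ contains $m$ edge-disjoint renewals.}
\end{equation}

\medskip\noindent{\it Finding renewals.}
Choose one of the $q^{2n-1}$ words above at random. If two given windows have
the same pattern, then one is the image of the other under a permutation of
$[2q]$. This has probability at most $(2q)!\,q^{-n}$. So almost all these
words give renewals. Each renewal comes from at most $(q!)^2$ words, so for
large $n$ there are at least $\gamma q^{2n}$ renewals, where $\gamma>0$ is a
constant.

Now choose a transition system uniformly, and let $R$ be the number of
renewals that it follows. Each is followed with probability at least
$(2q+1)^{-n}$, so the mean $\mu$ of $R$ is at least $\gamma(1024/65)^n$. The
variable $R$ depends only on the independent bijections at the vertices with
at most $64$ blocks, and there are at most $64^n$ such vertices. Changing one
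bijection changes $R$ by at most $65n$, since each transition lies on fewer
than $n$ followed walks of length $n$.

McDiarmid's inequality \cite{McD} states that a function of $\ell$ independent
variables, each of which can change it by at most $C$, falls $t$ or more below
its mean with probability at most $\exp(-2t^2/(\ell C^2))$. Since
$(1024/65)^2/64>3.8$, for large $n$ we get
$$\Pr(R\le\mu/2)\le\exp\left(-\frac{\mu^2}{2\cdot64^n(65n)^2}\right)
\le\exp(-3.5^n).$$
By (\ref{Tours}), the proportion of Euler tours with $R\le\mu/2$ is at most
$n^{2^n}\exp(-3.5^n)\le e^{-3^n}$. In every other tour we can greedily select
at least $\mu/(4n)-1\ge4^n$ edge-disjoint renewals that do not cross the
starting point. Now (\ref{Mix}) gives the required average.\hfill$\Box$

\section{Remarks}

The condition of Theorem \ref{Main} is easy to test. Reducing the generating
function of the Stirling numbers modulo $2$ gives, for $k\ge3$,
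$$S(n-2,k-2)\equiv\binom{n-2-\lfloor k/2\rfloor}{n-k}\pmod2.$$
For $k=3$ and $k=4$, a Ucycle on $k$ symbols therefore exists exactly when $n$
is odd. For $k=5$ one exists for every $n\ge7$, so the parity of $n$ alone
does not decide the question. The restriction $k\le n-2$ cannot be dropped:
the pair $(6,5)$ passes the parity test but is excluded by Result \ref{Top}.

Theorem \ref{Relax} does not cover $n\le8$ or $k\ge n-1$, and we have not
classified the relaxed problems there. Nor have we counted the Ucycles for
$\cP(n,k)$ on $k$ symbols. For fixed $k$, it is natural to ask whether the
twist of a random Euler tour becomes uniform on the permutations of the sign
given by Lemma \ref{Sign}. If so, a proportion $2/k!+o(1)$ of the tours would
lift to Ucycles whenever any do.

\end{document}
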